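\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\B}{\mathbb B}
\newcommand{\V}{\mathsf V}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dif}{\,\mathrm d}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[]{Gaussian fluctuations for the volume of high-dimensional random projections of convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the volume of the projection of an origin-symmetric convex body in $\R^n$ onto a random subspace whose dimension is proportional to $n$. Every such body can be put in a classical position in which the relative variance of this volume is at most $C/n$. In this position we prove a central limit theorem, with a Berry-Esseen bound, whenever the relative variance is of larger order than $n^{-3/2}$. For bodies with the symmetries of the cube, the fluctuations are a multiple of one random variable that does not depend on the body. This gives a central limit theorem with explicit variance for all $\ell_p^n$-balls with $p\neq2$. Such theorems were known for subspaces of fixed dimension. For the cube we remove all restrictions on the dimension of the subspace.
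\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}

Random projections of a high-dimensional convex body are more regular than the body itself. Dvoretzky's theorem and Klartag's central limit theorem \cite{Kl} are the best known instances of this principle. A finer question is whether the geometric parameters of a random projection have Gaussian fluctuations. For the Euclidean norm of a projected random point of the $\ell_p^n$-ball $\B_p^n$, Alonso-Guti\'errez, Prochno and Th\"ale \cite{APT} gave a positive answer for subspaces of arbitrarily growing dimension; see \cite{JP} for improved rates.

Much less is known about the volume. Paouris, Pivovarov and Zinn \cite{PPZ} proved a central limit theorem for the volume of a random $k$-dimensional projection of the cube. Prochno, Th\"ale and Tuchel \cite{PTT} extended it to $\B_p^n$ with $1<p\le\infty$, $p\ne2$. In both papers $k$ is fixed, a restriction to which \cite{APT} draws attention. For sections of $\B_p^n$ of fixed codimension, see \cite{APS}. All these proofs use the product structure of the $\ell_p$-norm. For general symmetric bodies, Paouris, Pivovarov and Valettas \cite{PPV} obtained concentration inequalities for the $k$-th root of the volume, for $k$ below a threshold that depends on the body.

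In this paper the body is arbitrary and $k$ is proportional to $n$. The projection then need not be close to a ball, and the limit theorems for $U$-statistics and random support functions used in \cite{PPZ,PTT} no longer apply. Let $E$ be a uniform random $k$-dimensional subspace of $\R^n$, let $P_E$ be the orthogonal projection onto $E$, and put
\[
\phi_K:=\frac{|P_EK|}{\E|P_EK|},\qquad d:=n-k .
\]
Let $\bar S_k(K,\cdot)$ be the $k$-th area measure of $K$, normalized to be a probability measure on the sphere. We call $K$ \emph{$k$-isotropic} if $\int\nu\nu^T\,\bar S_k(K,\mathrm d\nu)=I/n$. Every convex body has a $k$-isotropic linear image, namely one that minimizes the $k$-th intrinsic volume at given volume (see \cite{GM} and Remark \ref{rem:position}). For $k=1$ and $k=n-1$ this is the minimal mean width and the minimal surface area position, respectively. We write $\Phi$ for the standard Gaussian distribution function.

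\begin{thm}\label{thm:main}
For every $\eps\in(0,1/2]$ there is a constant $C$ with the following property. Let $n\ge C$ and $\eps n\le k\le(1-\eps)n$. Let $K\subset\R^n$ be an origin-symmetric, $k$-isotropic convex body, and put $v:=\Var\phi_K$.
\begin{itemize}
\item[(a)] We have $v\le C/n$, and there is a polynomial $\phi_2$ of degree at most two in the entries of $P_E$ such that $\E(\phi_K-1-\phi_2)^2\le Cn^{-3/2}$.
\item[(b)] If $v>0$, then
\[
\sup_{t\in\R}\bigg|\Pro\bigg(\frac{|P_EK|-\E|P_EK|}{\sqrt{\Var|P_EK|}}\le t\bigg)-\Phi(t)\bigg|\le\frac{C}{(n^{3/2}v)^{1/3}} .
\]
\end{itemize}
\end{thm}

The statement concerns the volume itself, not its $k$-th root. The Euclidean ball, for which $v=0$, shows that a central limit theorem needs some assumption on $v$.

A body is \emph{$1$-symmetric} if it is invariant under permutations and sign changes of the coordinates. It is then $k$-isotropic for every $k$. For such bodies the fluctuations can be identified. Define
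\[
\Xi:=\sum_{i=1}^n(P_E)_{ii}^2-\frac{k(k+2)}{n+2},\qquad
\gamma_k(K):=\frac{(n+2)(d+2)}{3k}\bigg(\int\|\nu\|_4^4\,\bar S_k(K,\mathrm d\nu)-\frac3{n+2}\bigg),
\]
and $\xi_n:=\Xi/\sqrt{\Var\Xi}$. The normalization makes $\gamma_k$ equal to $1$ for the cube and to $0$ for the Euclidean ball.

\begin{thm}\label{thm:sym}
Let $n,k,\eps$ be as in Theorem \ref{thm:main} and let $K$ be $1$-symmetric. Then $|\gamma_k(K)|\le C$,
\[
\E\Big(\sqrt{8n}\,(\phi_K-1)+\gamma_k(K)\,\xi_n\Big)^2\le\frac C{\sqrt n}
\qquad\text{and}\qquad
\sup_{t\in\R}|\Pro(\xi_n\le t)-\Phi(t)|\le\frac C{\sqrt n},
\]
where $C$ depends only on $\eps$.
\end{thm}

To state the result for $\ell_p^n$-balls, fix $\lambda\in(0,1)$ and define a symmetric random variable $\zeta$ as follows.
\begin{itemize}
\item[(i)] If $1<p<\infty$ and $q=p/(p-1)$, then $\zeta$ has a density proportional to $(1+tq|x|^{q-2})e^{-x^2/2-t|x|^q}$.
\item[(ii)] If $p=1$, then $|\zeta|=t$ with probability $\lambda$, and otherwise $\zeta$ is a standard Gaussian conditioned on $[-t,t]$.
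\item[(iii)] If $p=\infty$, then $\zeta=0$ with probability $\lambda$, and otherwise $\zeta$ is a standard Gaussian.
\end{itemize}
In (i) and (ii), $t>0$ is the unique value for which $\E\zeta^2=1-\lambda$. Put
\[
\gamma(p,\lambda):=\frac{\E\zeta^4-3(1-\lambda)^2}{3\lambda(1-\lambda)} .
\]

\begin{thm}\label{thm:lp}
Let $1\le p\le\infty$, $p\neq2$, and $k/n\to\lambda\in(0,1)$. Then $\gamma_k(\B_p^n)\to\gamma(p,\lambda)$. This number is negative for $p<2$ and positive for $p>2$, and
\[
\sqrt{8n}\,\big(\phi_{\B_p^n}-1\big)\stackrel{\rm d}{\longrightarrow}\mathcal N\big(0,\gamma(p,\lambda)^2\big).
\]
\end{thm}

For these bodies the bound in Theorem \ref{thm:main}(b) is therefore $O(n^{-1/6})$, and the order $1/n$ in part (a) is attained. Theorems \ref{thm:sym} and \ref{thm:lp} also show, for example, that the correlation between $|P_E\B_1^n|$ and $|P_E\B_\infty^n|$ tends to $-1$. For the cube we can treat all dimensions.

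\begin{thm}\label{thm:cube}
If $\min\{k,n-k\}\to\infty$, then $8n\Var\phi_{\B_\infty^n}\to1$ and $\sqrt{8n}\,(\phi_{\B_\infty^n}-1)\stackrel{\rm d}{\longrightarrow}\mathcal N(0,1)$.
\end{thm}

Since $2^{-k}|P_E\B_\infty^n|=2^{-d}|P_{E^\perp}\B_\infty^n|$, the result of \cite{PPZ} covers bounded $k$ and bounded $n-k$. Hence the standardized volume of a random projection of the cube is asymptotically Gaussian along every sequence with $1\le k\le n-1$.

\begin{rmk}
We do not know whether the exponent $3/2$ in Theorem \ref{thm:main} is optimal. We also leave open the case of non-symmetric bodies and, for $p<\infty$, the case in which $k$ or $n-k$ tends to infinity more slowly than $n$.
\end{rmk}

The proof expands $\phi_K$ in harmonics on the Grassmannian. The harmonics of low degree are governed by moment tensors of a random flag attached to $K$, which we estimate with the Alexandrov-Fenchel inequality. Those of high degree are controlled by an exact formula for the noise stability of the volume. Several ingredients come from earlier work. The Gaussian representation of the volume is the one used in \cite{PPZ}, and flag representations of projection functions appear in \cite{HHW}. The Alexandrov-Fenchel inequality is read as a Poincar\'e inequality as in \cite{CS,SvH}. Iterated Poincar\'e inequalities for moment tensors are also used in the recent work on the Kannan-Lov\'asz-Simonovits conjecture \cite{BK,BKL}, whose results we do not need. The final normal approximation follows E.~Meckes \cite{Me} and Chatterjee \cite{Ch}.

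Section \ref{sec:prelim} collects the background. The two parts of Theorem \ref{thm:main} are proved in Sections \ref{sec:expansion} and \ref{sec:BE}, and the other theorems in Section \ref{sec:examples}.

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Notation}
We put $\mu:=d/n$, $F:=E^\perp$ and $\Pi:=P_F$, and assume $k,d\ge2$. For matrices and tensors, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ are the Hilbert-Schmidt scalar product and norm. The letter $Z$ always denotes a symmetric matrix, and $\sigma_r(A)$ is the $r$-th elementary symmetric function of the eigenvalues of $A$. A prime on a random object denotes an independent copy. Constants $C,c>0$ depend at most on $\eps$ and may change from line to line, and $C_j$ stands for a quantity bounded by $(Cj)^{Cj}$. We assume throughout that $n$ is large.

\subsection{Results from probability theory}
Suppose that a probability measure satisfies the Poincar\'e inequality $\Var f\le a\,\E|\nabla f|^2$. Then $1$-Lipschitz functions deviate from their mean by more than $t$ with probability at most $Ce^{-ct/\sqrt a}$, see \cite{Le}. Applying the inequality to $|f-\E f|^{r/2}$ gives
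\begin{equation}\label{eq:Lr}
\|f-\E f\|_{L^r}\le Cr\sqrt a\,\|\nabla f\|_{L^r},\qquad r\ge2 .
\end{equation}
We equip $SO(n)$ with the bi-invariant metric in which the matrices $e_ae_b^T-e_be_a^T$, $a<b$, are orthonormal. The Haar measure then satisfies a Poincar\'e inequality with $a=C/n$, and $1$-Lipschitz functions have tails bounded by $2e^{-cnt^2}$, see \cite{Le}.

\subsection{Polynomials on the Grassmannian}
We identify a homogeneous polynomial $Z\mapsto\langle U,Z^{\otimes j}\rangle$ with its coefficient tensor $U\in(\R^n)^{\otimes2j}$. Here $U$ is taken invariant under permuting the $j$ pairs of indices and swapping within pairs. A tensor is \emph{traceless} if all contractions of two indices vanish. We write $U^0$ for the orthogonal projection of $U$ onto the traceless tensors. This projection commutes with permutations of the indices. A polynomial satisfies $U^0=0$ if and only if it lies in the ideal generated by $\tr Z$ and the entries of $Z^2$. We write $\equiv$ for congruence modulo this ideal.

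Let $\mathcal V_j$ be the space of polynomials of degree at most $j$ in the entries of $\Pi$, and let $\mathcal H_j:=\mathcal V_j\ominus\mathcal V_{j-1}$, taken in $L^2$. Then
\[
\mathcal H_j=\{\psi_U:=\langle U,\Pi^{\otimes j}\rangle\,:\,U\text{ a traceless coefficient tensor}\}.
\]
Indeed, since $\Pi^2=\Pi$ and $\tr\Pi=d$, elements of degree $j$ of the ideal define functions in $\mathcal V_{j-1}$. Moreover, $\E\Pi^{\otimes(j+i)}$ is $O(n)$-invariant, and hence a combination of pairings of the indices \cite{GW}. If $i<j$, every pairing joins two of the first $2j$ indices, so $\psi_U\perp\mathcal V_{j-1}$. We write $\phi=\phi_K$ and denote its component in $\mathcal H_j$ by $\phi_j$.

\begin{lemma}\label{lem:lower}
Let $\ell=\min\{k,d\}$, $2j\le\ell$ and $8j^2\le n$. For every traceless coefficient tensor $U$ of degree $j$ we have $\E\psi_U^2\ge\frac{j!}2\big(\frac{\ell}{2n^2}\big)^j\|U\|^2$.
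\end{lemma}

\begin{proof}
Let $u_1,\dots,u_n$ be a uniform random orthonormal basis and let $\epsilon_1,\dots,\epsilon_\ell$ be independent random signs. We may take $F$ to be spanned by the vectors $u_{2a-1}+\epsilon_au_{2a}$, $a\le\ell$, and $d-\ell$ further basis vectors. Then $\Pi$ is the sum of a matrix not involving the signs and $\frac12\sum_a\epsilon_a(u_{2a-1}u_{2a}^T+u_{2a}u_{2a-1}^T)$. Keeping only the Walsh coefficients of order $j$, we get
\[
\E\psi_U^2\ge\binom\ell j(j!)^2\,\E\langle U,u_1\otimes\dots\otimes u_{2j}\rangle^2 .
\]
A traceless matrix $B$ satisfies $\E\langle Bu_1,u_1\rangle^2\le2\|B\|^2/n^2$. So, in the random basis, the entries of $U$ in which two given indices coincide have an expected sum of squares of at most $2\|U\|^2/n$. The entries with distinct indices therefore carry at least half of $\|U\|^2$ on average. They are identically distributed and there are at most $n^{2j}$ of them. The claim follows.
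\end{proof}

\subsection{Geometry of mixed volumes}
We refer to \cite{Sch} for background. Functions on the sphere are extended $1$-homogeneously to $\R^n$. If $f_1,\dots,f_d$ are the support functions of $L_1,\dots,L_d$, we put
\[
\V(f_1,\dots,f_d):=\frac{V(K[k],L_1,\dots,L_d)}{V(K[k],\B_2^n[d])},
\]
where $V$ is the mixed volume. This symmetric form extends by multilinearity to all $C^2$ functions on the sphere. Let $\mathsf D$ be the mixed discriminant, normalized by $\mathsf D(A,\dots,A)=\det A$.

\begin{proposition}\label{prop:flag}
For every convex body $K$ there is a random pair $(\nu,P)$ with the following properties. The matrix $P$ is an orthogonal projection of rank $d$, the vector $\nu$ has law $\bar S_k(K,\cdot)$, and $P\nu=\nu$. If $N$ is the range of $P_0:=P-\nu\nu^T$, then for all $C^2$ functions
\begin{equation}\label{eq:flag}
\V(f_1,\dots,f_d)=\E\big[f_1(\nu)\,\mathsf D\big(\nabla^2f_2(\nu)|_N,\dots,\nabla^2f_d(\nu)|_N\big)\big].
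\end{equation}
\end{proposition}

\begin{proof}
Let $K$ be of class $C^2_+$, with principal radii of curvature $r_1(\nu),\dots,r_{n-1}(\nu)$. The mixed volume is proportional to the integral over the sphere of $f_1$ times the mixed discriminant on $\nu^\perp$ of $\nabla^2h_K[k],\nabla^2f_2,\dots,\nabla^2f_d$. This mixed discriminant is proportional to
\[
\sum_{|A|=k}\Big(\prod_{i\in A}r_i\Big)\,\mathsf D(\nabla^2f_2|_{N_A},\dots,\nabla^2f_d|_{N_A}),
\]
where $N_A$ is spanned by the principal directions with indices outside $A$. So we choose $(\nu,A)$ with density proportional to $\prod_{i\in A}r_i(\nu)$ and put $N=N_A$. For general $K$, approximate and pass to a weakly convergent subsequence of laws.
\end{proof}

Let $R$ be a $\chi$-distributed random variable with $d$ degrees of freedom, independent of $(\nu,P)$. We put
\[
m:=d-1,\qquad z:=R\nu,\qquad x_Z:=\langle Zz,z\rangle,\qquad\Delta:=P-\mu I .
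\]

\begin{lemma}\label{lem:stein}
For $f\in C^1(\R^n)$ we have
\begin{equation}\label{eq:steinnu}
m\,\E[f(\nu)\nu]=\E[P_0\nabla f(\nu)],\qquad\Var f(\nu)\le\frac1m\E|\nabla f(\nu)|^2 .
\end{equation}
Moreover, $\E[f(z)z]=\E[P\nabla f(z)]$ for polynomials $f$, and $z$ satisfies a Poincar\'e inequality with constant $2$.
\end{lemma}

\begin{proof}
Let $\mathcal Lg:=\langle P_0,\nabla_S^2g\rangle$, where $\nabla_S$ is the spherical derivative. By \eqref{eq:flag}, $\V(f,g,1,\dots,1)=\E[fg+f\mathcal Lg/m]$. Symmetry of $\V$ gives $\E[f\mathcal Lg]=\E[g\mathcal Lf]$ and $\E\mathcal L(fg)=0$. Hence $\E[f\mathcal Lg]=-\E\langle P_0\nabla f,\nabla g\rangle$. For linear $g$ we have $\mathcal Lg=-mg$, which gives the identity in \eqref{eq:steinnu}. The Alexandrov-Fenchel inequality $\V(f,f,1,\dots,1)\le\V(f,1,\dots,1)^2$ now gives the variance bound.

If $f$ is homogeneous of degree $l$, the identity reads $(m+l)\E[f(\nu)\nu]=\E[P\nabla f(\nu)]$. Since $\E R^{l+1}=(m+l)\E R^{l-1}$, the identity for $z$ follows. Finally, write $\Var f(z)=\E\Var(f(z)\mid\nu)+\Var\E[f(z)\mid\nu]$. The law of $R$ is more log-concave than the standard Gaussian, so the first term is at most the mean square of the radial derivative. By \eqref{eq:steinnu} and the Cauchy-Schwarz inequality, the second is at most $\E R^2/m\le2$ times the mean square of the tangential gradient.
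\end{proof}

In particular, $\E P=\E zz^T=d\,\E\nu\nu^T$. Thus $K$ is $k$-isotropic exactly if $\E\Delta=0$. Note also that $\tr\Delta=0$ and $\|\Delta\|^2\le n$. For $\|Z\|_{\op}<1$ let $h_Z(x):=\sqrt{|x|^2+\langle Zx,x\rangle}$, which is the support function of an ellipsoid, and put
\[
W(Z):=\V(h_Z,\dots,h_Z)=\sum_{j\ge0}W_j(Z),
\]
where $W_j$ is the Taylor term of degree $j$ at $0$.

\begin{lemma}\label{lem:W}
We have $W(Z)=\E[\det(I+PZ)e^{-x_Z/2}]\le e^{\E x_Z/2}$. Moreover, if $c_{j,i}(Z):=\frac{(-1/2)^i}{i!}\E[x_Z^i\,\sigma_{j-i}(PZ)]$, then
\begin{equation}\label{eq:Wj}
W_j=\sum_{i=0}^jc_{j,i}\qquad\text{and}\qquad jW_j=-\sum_{i=0}^ji\,c_{j,i}.
\end{equation}
\end{lemma}

\begin{proof}
Let $B=I+Z$. Then $h_Z\nabla^2h_Z=B-B\nu\nu^TB/h_Z^2$ at $\nu$. By the Schur complement formula, its determinant on $N$ is $\det(I+PZ)/h_Z^2$. Hence
\[
\V(g,h_Z,\dots,h_Z)=\E\big[g(\nu)\det(I+PZ)\,h_Z(\nu)^{-d-1}\big].
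\]
We use $\E e^{-sR^2/2}=(1+s)^{-d/2}$ and $\E[R^2e^{-sR^2/2}]=d(1+s)^{-d/2-1}$. The choice $g=h_Z$ gives the formula for $W$. The choice $g=\partial_th_{tZ}$, with $tZ$ in place of $Z$, gives
\[
\partial_tW(tZ)=\tfrac12\E\big[x_Z\det(I+tPZ)e^{-tx_Z/2}\big].
\]
Comparing coefficients yields \eqref{eq:Wj}. The Alexandrov-Fenchel inequalities imply $W(Z)\le\V(h_Z,1,\dots,1)^d=(\E h_Z(\nu))^d$. By Jensen's inequality this is at most $(1+\E x_Z/d)^{d/2}\le e^{\E x_Z/2}$.
\end{proof}

\begin{rmk}\label{rem:position}
For $T\in SL(n)$ and $I+Z=(T^TT)^{-1}$, the ratio of the $k$-th intrinsic volumes of $TK$ and $K$ is $W(Z)$. It tends to infinity with $\|T\|$, because $K$ contains a ball, and so it has a minimum. If this is attained at $T=I$, then $W_1(Z)=\frac12\langle\E P,Z\rangle$ vanishes for traceless $Z$, which means that $K$ is $k$-isotropic.
\end{rmk}

\begin{lemma}\label{lem:moments}
Let $K$ be $k$-isotropic and $2\le r\le n$. Then
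\[
\|x_Z-\E x_Z\|_{L^r}+\|\langle\Delta,Z\rangle\|_{L^r}\le Cr^2\|Z\|,\qquad
\|\langle z,z'\rangle\|_{L^r}+\|\langle\Delta,\Delta'\rangle\|_{L^r}\le Cr^2\sqrt n .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:Lr}, $\|\langle z,y\rangle\|_{L^r}\le Cr|y|$. Hence $\|\,|Zz|\,\|_{L^r}\le Cr\|Z\|$, and \eqref{eq:Lr} gives the bound for $x_Z$. Let $Y:=\langle\Delta,Z\rangle-\frac12(x_Z-\E x_Z)$, which is linear in $Z$. For $\|Z\|=1/2$ we have $\log\det(I+PZ)\ge\langle P,Z\rangle-1/4$. Lemma \ref{lem:W}, applied to $\pm Z$, thus gives $\E e^{\pm Y}\le e^{1/4}$. Therefore $\|Y\|_{L^r}\le Cr\|Z\|$, and the bound for $\langle\Delta,Z\rangle$ follows. The last two bounds follow by conditioning on $z'$ and on $\Delta'$.
\end{proof}

\section{Proof of the expansion}\label{sec:expansion}

In this section $K$ is as in Theorem \ref{thm:main}. Let $G$ be a $d\times n$ matrix with independent standard Gaussian rows $g_1,\dots,g_d$. We realize $F$ as their span and put $S:=G^TG$. Let $f_g(x):=\sqrt{\pi/2}\,|\langle g,x\rangle|$ and
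\[
H(G):=\V(f_{g_1},\dots,f_{g_d}).
\]
Since $\E f_{g_1}(x)=|x|$, we have $\E H=1$. The projection formula for mixed volumes \cite[Theorem 5.3.1]{Sch} gives
\begin{equation}\label{eq:split}
H=\phi\cdot\frac{\det(GG^T)^{1/2}}{\E\det(GG^T)^{1/2}} .
\end{equation}
The matrix $GG^T$ is independent of $F$, and therefore $\phi=\E[H\mid F]$.

\subsection{Part A - Harmonics of low degree}

\begin{lemma}\label{lem:transfer}
If $2j\le\eps n$ and $8j^2\le n$, then $\E\phi_j^2\le C_jn^{-j}\|W_j^0\|^2$.
\end{lemma}

\begin{proof}
Changing the covariance of the rows of $G$ and using multilinearity, we find
\[
\E\big[He^{\langle Z,S\rangle/2}\big]=\det(I-Z)^{-d/2}\,W\big((I-Z)^{-1}-I\big)
\]
for small $Z$. As power series, $\det(I-Z)\equiv1$ and $(I-Z)^{-1}-I\equiv Z$. Hence $(\E[HS^{\otimes j}])^0=2^jj!\,W_j^0$.

Now reweight the law of $G$ by the second factor in \eqref{eq:split}. Then $GG^T$ is a Wishart matrix with $n+1$ degrees of freedom. So, given $F$, the matrix $S$ is a Wishart matrix on $F$ with $n+1$ degrees of freedom. By Wick's formula its $j$-th moment tensor is $M\Pi^{\otimes j}$. Here $M$ is a non-negative combination of index permutations, in which the identity has weight $(n+1)^j$ and the total weight is $\prod_{i<j}(n+1+2i)$. Thus
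\begin{equation}\label{eq:M}
M\big(\E[\phi\,\Pi^{\otimes j}]\big)^0=2^jj!\,W_j^0 .
\end{equation}
Since $e^{j^2/n}\le3/2$, we have $\|MU\|\ge\frac12n^j\|U\|$ for all $U$. For traceless $U$ it follows that $|\E[\phi\psi_U]|\le2^{j+1}j!\,n^{-j}\|W_j^0\|\,\|U\|$. Lemma \ref{lem:lower} completes the proof.
\end{proof}

\begin{lemma}\label{lem:tensor}
We have $W_1^0=0$, $\|W_2^0\|^2\le Cn$, and
\[
\|W_j^0\|^2\le C_j\,n^{j-\max\{3/2,\,j/4\}},\qquad3\le j\le\sqrt n .
\]
\end{lemma}

\begin{proof}
The first claim is the isotropy of $K$. For the others we proceed in three steps.

\textbf{Step 1.} Let $u(x)=\langle U,x^{\otimes l}\rangle$, where $U$ ranges over the totally symmetric traceless tensors of order $l$ and norm $1$. Let $a_l$ and $v_l$ be the suprema of $(\E u(z))^2$ and $\Var u(z)$. The partial derivatives of $u$ are again harmonic, so the Poincar\'e inequality gives
\[
v_l\le2l^2(a_{l-1}+v_{l-1}).
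\]
We have $a_0=1$ and $v_0=0$. As $K$ is origin-symmetric, $a_l=0$ for odd $l$. For $l\ge2$, Lemma \ref{lem:stein} and the harmonicity of $u$ yield
\[
l\,\E u(z)=\E\langle z,\nabla u(z)\rangle=\E\langle P,\nabla^2u(z)\rangle=\E\langle\Delta,\nabla^2u(z)\rangle .
\]
Since $\E\Delta=0$ and $\|\Delta\|^2\le n$, this gives $a_l\le l^2n\,v_{l-2}$. By induction,
\begin{equation}\label{eq:av}
v_{2i}\le C_i\,n^{(i-1)/2},\qquad a_{2i}\le C_i\,n^{i/2},\qquad i\ge1 .
\end{equation}

\textbf{Step 2.} For $r+i=j$ put $T_{r,i}:=\E[\Delta^{\otimes r}\otimes z^{\otimes2i}]$. By Lemma \ref{lem:moments} and the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:A}
\|T_{r,i}\|^2=\E\big[\langle\Delta,\Delta'\rangle^r\langle z,z'\rangle^{2i}\big]\le C_j\,n^{j-r/2}.
\end{equation}
For a second bound, let $i\ge1$, $X:=(z^{\otimes2i})^0$ and $Y:=\Delta^{\otimes r}$. Then $\|T_{r,i}^0\|\le\|\E[Y\otimes X]\|$. The covariance operator of $X$ has norm $v_{2i}$, so $\|\E[Y\otimes(X-\E X)]\|^2\le v_{2i}\,\E\|Y\|^2\le v_{2i}n^r$. Also $\|\E X\|^2=a_{2i}$, and $\|\E Y\|^2\le C_jn^{r/2}$ by \eqref{eq:A}. With \eqref{eq:av} we obtain
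\begin{equation}\label{eq:B}
\|T_{r,i}^0\|^2\le C_j\big(n^{j-(i+1)/2}+n^{j/2}\big).
\end{equation}

\textbf{Step 3.} Adding the two identities in \eqref{eq:Wj} removes the term $i=1$:
\[
(j+1)W_j=\sum_{i\ne1}(1-i)\,c_{j,i}.
\]
We have $\tr(PZ)^l\equiv\tr(\Delta Z)^l$ for all $l\ge1$, and hence $\sigma_r(PZ)\equiv\sigma_r(\Delta Z)$. The coefficient tensor of $\E[x_Z^i\sigma_r(\Delta Z)]$ is an average of signed index permutations of $T_{r,i}$. Therefore $\|c_{j,i}^0\|\le\|T_{j-i,i}^0\|$. For $i=0$, \eqref{eq:A} bounds the square of this norm by $C_jn^{j/2}$. For $i\ge2$, \eqref{eq:A} and \eqref{eq:B} bound it by $C_jn^{j-\kappa}$ with
\[
\kappa=\max\big\{r/2,\ \min\{(i+1)/2,\,j/2\}\big\}.
\]
We have $\kappa\ge1$ if $j=2$, and $\kappa\ge\max\{3/2,j/4\}$ if $j\ge3$.
\end{proof}

Let $J:=\lfloor n^\beta\rfloor$, where $\beta=\beta(\eps)\in(0,1/4)$ is so small that the product of the constants $C_j$ in the two lemmas is at most $n^{j/8}$ for $j\le J$. We conclude that
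\begin{equation}\label{eq:low}
\phi_1=0,\qquad\E\phi_2^2\le\frac Cn,\qquad\sum_{j=3}^J\E\phi_j^2\le\frac C{n^{3/2}} .
\end{equation}

\subsection{Part B - Harmonics of high degree}

\begin{proposition}\label{prop:high}
We have $\sum_{j>J}\E\phi_j^2\le Cn^{-5}$.
\end{proposition}

\begin{proof}
The function $H$ is even. Let $H_{2j}$ be its component in the Wiener chaos of order $2j$. Given $F$, the rows of $G$ have an $O(F)$-invariant joint law on $F$. So the conditional expectation of a polynomial of degree at most $2J$ in $G$ belongs to $\mathcal V_J$. Since $\phi=\E[H\mid F]$, it follows that
\begin{equation}\label{eq:chaos}
\sum_{j>J}\E\phi_j^2\le\sum_{j>J}\E H_{2j}^2 .
\end{equation}
For $0\le\theta<1$ let $\tilde G$ be a standard Gaussian matrix whose entries have correlation $\theta$ with the corresponding entries of $G$, and put
\[
\Theta(\theta):=\E[H(G)H(\tilde G)]=\sum_{j\ge0}\theta^{2j}\,\E H_{2j}^2 .
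\]
We shall show that, up to a small error, $\Theta$ extends analytically beyond the unit disc. For independent pairs $(\nu,P)$ and $(\nu',P')$ we write
\begin{gather*}
\rho:=\langle\nu,\nu'\rangle,\qquad\alpha:=\langle P\nu',\nu'\rangle,\qquad\alpha':=\langle P'\nu,\nu\rangle,\\
y:=P_0\nu',\qquad y':=P_0'\nu,\qquad\omega(\rho):=(1-\theta^2\rho^2)^{-m/2}.
\end{gather*}

\textbf{Step 1: a formula for $\Theta$.} For a non-degenerate Gaussian vector $g$, the function $x\mapsto\E|\langle g,x\rangle|$ is smooth away from $0$. Its Hessian is $2\E[gg^T\mid\langle g,x\rangle=0]$ times the density of $\langle g,x\rangle$ at $0$. Write $G$ and $\tilde G$ as a common Gaussian matrix plus independent noises. We first average over the noises, then apply \eqref{eq:flag} to both factors, and finally average over the common part. The mixed discriminant of the $m$ matrices $b_ib_i^T$ is $\det(b_1,\dots,b_m)^2/m!$. We obtain $\Theta(\theta)=\E\mathcal K_\theta$, where
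\[
\mathcal K_\theta=\Psi(\theta\rho)\,\omega(\rho)\,\frac{\E_{X,Y}[\det X^2\det Y^2]}{(m!)^2},\qquad\Psi(s):=\sqrt{1-s^2}+s\arcsin s .
\]
The factor $\Psi(\theta\rho)$ comes from the first row. The $m\times m$ matrices $X,Y$ have independent pairs of rows, distributed as $(P_0g_1,P_0'\tilde g_1)\in N\times N'$ conditioned on $\langle g_1,\nu\rangle=\langle\tilde g_1,\nu'\rangle=0$. The covariances and the cross-covariance of such a pair are
\[
\Sigma=I-\frac{\theta^2yy^T}{1-\theta^2\rho^2},\qquad\Sigma'=I-\frac{\theta^2y'y'^T}{1-\theta^2\rho^2},\qquad\Gamma=\theta P_0P_0'+\frac{\theta^3\rho\,yy'^T}{1-\theta^2\rho^2}.
\]
Since $|y|^2=\alpha-\rho^2$, we have $\det\Sigma=(1-\theta^2\alpha)/(1-\theta^2\rho^2)$ and $\Sigma^{-1}=I+\theta^2yy^T/(1-\theta^2\alpha)$.

Let $\Lambda:=\Sigma^{-1}\Gamma\Sigma'^{-1}\Gamma^T$, whose eigenvalues $s_1,\dots,s_m$ lie in $[0,1]$. We claim that
\begin{equation}\label{eq:detdet}
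\frac{\E_{X,Y}[\det X^2\det Y^2]}{(m!)^2}=(m+1)(m+2)\det\Sigma\,\det\Sigma'\int_0^1(1-u)\det\big(uI+(1-u)\Lambda\big)\dif u .
\end{equation}
After linear changes of variables we may assume that $\Sigma=\Sigma'=I$ and that the columns satisfy $Y_i=\sqrt{s_i}X_i+\sqrt{1-s_i}X_i^*$, with $X^*$ an independent copy of $X$. Expand $\det Y$ by multilinearity. The terms are indexed by the set $A$ of columns taken from $X$, and they are orthogonal given $X$. If $|A|=l$, the Gram-Schmidt factorization into $\chi^2$-variables gives
\[
\E\big[\det X^2\det(X_A,X^*_{A^c})^2\big]=\frac{m!\,(m+2)!\,(m-l)!}{(m+2-l)!}=m!\,(m+2)!\int_0^1(1-u)u^{m-l}\dif u .
\]
Summing with the weights $\prod_{i\in A}s_i\prod_{i\notin A}(1-s_i)$ proves \eqref{eq:detdet}. In particular,
\begin{equation}\label{eq:Kbound}
0\le\mathcal K_\theta\le2n^2\,\omega(\rho)\det\Sigma,\qquad0\le\theta<1 .
\end{equation}

\textbf{Step 2: typical pairs.} Put $\kappa:=1-\eps/2$, $b:=80/\eps$ and $\rho_0:=\sqrt{b\log n/m}$. Let $\mathcal G$ be the event that
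\[
|\rho|\le\rho_0,\qquad\alpha\le\kappa,\qquad\alpha'\le\kappa,\qquad\langle P,P'\rangle\le\kappa m .
\]
Let $\theta$ be complex with $|\theta|\le1+\eps/16$, so that $|\theta|^2\kappa\le1-\eps/3$. On $\mathcal G$ the formulas of Step 1 define an analytic function of $\theta$. The matrix $\Lambda$ differs from $\theta^2P_0P_0'P_0$ by a matrix of bounded rank and norm at most $C$. Its trace norm is therefore at most $(1-\eps/3)m+C\le m$. By the arithmetic-geometric mean inequality for singular values, $|\det(uI+(1-u)\Lambda)|\le1$. Also $|\omega(\rho)|\le n^b$. Thus $\Theta_1(\theta):=\E[\mathcal K_\theta\mathbf 1_{\mathcal G}]$ is analytic and bounded by $n^{b+3}$ on this disc.

\textbf{Step 3: atypical pairs.} We show that $\Theta_2:=\Theta-\Theta_1$ satisfies $0\le\Theta_2\le n^{-5}$ on $[0,1)$. Given $P$, the variable $\alpha$ is a $2$-Lipschitz function of $\nu'$ with mean $\mu\le1-\eps$. By \eqref{eq:steinnu},
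\[
\pi_n:=\Pro(\alpha>\kappa)\le Ce^{-c\sqrt n},
\]
and the same holds for $\alpha'$. Since $\langle P,P'\rangle=\mu d+\langle\Delta,\Delta'\rangle$, Lemma \ref{lem:moments} shows that $\Pro(\langle P,P'\rangle>\kappa m)$ decays faster than any power of $n$. By \eqref{eq:Kbound}, the event $\mathcal G^c\cap\{|\rho|\le\rho_0\}$ contributes $o(n^{-5})$ to $\Theta_2$.

On $\{|\rho|>\rho_0\}$ the factor $\omega$ can be exponentially large, and we integrate by parts instead. Conditioning on $\nu'$ in \eqref{eq:steinnu} gives, for $f\in C^1[-1,1]$,
\begin{equation}\label{eq:steinrho}
m\,\E[f(\rho)\rho]=\E\big[f'(\rho)(\alpha-\rho^2)\big].
\end{equation}
With $f(\rho)=\rho^{2l-1}$ we get $m\E\rho^{2l}\le(2l-1)(\kappa\E\rho^{2l-2}+\pi_n)$. For $l\le m/4$ it follows by induction that
\[
\E\rho^{2l}\le(2l-1)!!\,(\kappa/m)^l+\pi_n\le\sqrt2\,\Big(\frac{2l\kappa}{em}\Big)^l+\pi_n .
\]
Let $\rho_1:=(1-\eps/8)\rho_0$ and $l:=\lfloor m\rho_1^2/(2\kappa)\rfloor=O(\log n)$. Since $(1-\eps/8)^2/\kappa\ge1+\eps/4$, Markov's inequality gives
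\begin{equation}\label{eq:rhotail}
\Pro(|\rho|\ge\rho_1)\le\sqrt2e^{-l}+\pi_n\rho_1^{-2l}\le Cn^{-b/2-10}.
\end{equation}
Next let $\chi$ be an odd $C^1$ function that vanishes on $[0,\rho_1]$, equals $1$ on $[\rho_0,1]$, and satisfies $0\le\chi'\le C/\rho_0$. We apply \eqref{eq:steinrho} to $f=\chi\omega$. As $\omega'=m\theta^2\rho\,\omega/(1-\theta^2\rho^2)$, the result is
\[
m\,\E\big[\chi(\rho)\rho\,\omega(\rho)\det\Sigma\big]=\E\big[\chi'(\rho)\,\omega(\rho)(\alpha-\rho^2)\big].
\]
The integrand on the left is non-negative, and the one on the right vanishes unless $\rho_1\le|\rho|\le\rho_0$. Using $\omega(\rho_0)\le2n^{b/2}$ and \eqref{eq:rhotail}, we obtain
\[
\E\big[\omega(\rho)\det\Sigma\,\mathbf 1_{\{|\rho|>\rho_0\}}\big]\le\frac{C\omega(\rho_0)}{m\rho_0^2}\,\Pro(|\rho|\ge\rho_1)\le Cn^{-10}.
\]
Together with \eqref{eq:Kbound}, this proves the bound on $\Theta_2$.

\textbf{Step 4: conclusion.} Fix an integer $L\ge(b+8)/\beta$. For $0\le\theta<1$,
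\[
\sum_{j\ge0}\theta^{2j}\big(1-e^{-2j/J}\big)^L\,\E H_{2j}^2=\sum_{i=0}^L(-1)^i\binom Li\Theta(\theta e^{-i/J}).
\]
The contribution of $\Theta_2$ to the right-hand side is at most $2^Ln^{-5}$. The $l$-th Taylor coefficient of $\Theta_1$ is bounded by $n^{b+3}(1+\eps/16)^{-l}$. So $\Theta_1$ contributes at most
\[
n^{b+3}\sum_{l\ge0}(1+\eps/16)^{-l}(l/J)^L\le Cn^{-5}.
\]
We have $1-e^{-2j/J}\ge1/2$ for $j>J$. Letting $\theta\to1$ and using \eqref{eq:chaos} completes the proof.
\end{proof}

Theorem \ref{thm:main}(a) follows from \eqref{eq:low} and Proposition \ref{prop:high}.

\section{Proof of the Berry-Esseen bound}\label{sec:BE}

We view functions of $\Pi$ as functions on $SO(n)$ and denote the Laplacian of $SO(n)$ by $\mathsf L$. The traceless coefficient tensors of degree two form the sum of two inequivalent irreducible representations of $O(n)$: the totally symmetric tensors, of type $(4)$, and those of type $(2,2)$, see \cite{GW}. On traceless tensors of order four, $-\mathsf L$ acts as $4(n-1)$ plus twice the sum of the six transpositions. Its eigenvalues on the two summands are thus $4(n+2)$ and $4(n-1)$. For a random variable $X$ put $d_{\rm K}(X):=\sup_t|\Pro(X\le t)-\Phi(t)|$.

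\begin{lemma}\label{lem:clt}
Let $f\in\mathcal H_2$, $\varsigma^2:=\E f^2>0$ and $\tau^4:=\E\|\nabla^2f\|_{\op}^4$. Then, with an absolute constant $C$,
\[
d_{\rm K}(f/\varsigma)\le C\Big(\frac{\tau}{n\varsigma}+\frac1n\Big).
\]
\end{lemma}

\begin{proof}
We may assume that $\varsigma=1$ and $\tau\le n$. Let $Y:=|\nabla f|^2$. Since $\|\mathsf Lf+4nf\|_{L^2}\le8$, we have $|\E Y-4n|\le8$. The solution $\varphi$ of Stein's equation for a half-line satisfies $|\varphi|,|\varphi'|\le1$. Integration by parts gives $\E[f\varphi(f)]=\E[Y\varphi'(f)]/(4n)+O(1/n)$. Hence $d_{\rm K}(f)\le\sqrt{\Var Y}/(4n)+C/n$. By the Poincar\'e inequality on $SO(n)$,
\[
\Var Y\le\frac Cn\,\E\big[\|\nabla^2f\|_{\op}^2Y\big]\le\frac{C\tau^2}n\big(\E Y+\sqrt{\Var Y}\big).
\]
It follows that $\sqrt{\Var Y}\le C(\tau+\tau^2/n)\le C\tau$.
\end{proof}

\begin{lemma}\label{lem:hessian}
Under the assumptions of Theorem \ref{thm:main} we have $\E\|\nabla^2\phi_2\|_{\op}^4\le C$.
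\end{lemma}

\begin{proof}
Write $\phi_2=\langle T,\Pi\otimes\Pi\rangle$ with $T$ traceless. We first show that $T$, regarded as an operator on symmetric matrices, satisfies $\|T\|_{\op}\le C$. By Schur's lemma, $M$ acts as a scalar on each of the two summands, and $\E\psi_U^2/\|U\|^2$ is constant on each of them. These numbers are at least $n^2/2$ and, by Lemma \ref{lem:lower}, at least $cn^{-2}$, respectively. By \eqref{eq:M}, $T$ is therefore a combination, with bounded coefficients, of the two components of $W_2^0$.

Consider the quadratic forms $Q_1(Z):=\Var x_Z$ and $Q_2(Z):=\Cov(x_Z,\langle P,Z\rangle)$. The second identity in \eqref{eq:Wj} gives
\begin{equation}\label{eq:W2}
W_2(Z)=\tfrac14\E[x_Z\langle P,Z\rangle]-\tfrac18\E x_Z^2 ,
\end{equation}
so that $W_2\equiv\frac14Q_2-\frac18Q_1$. The tensor $Q_1^0=(\E z^{\otimes4})^0$ is totally symmetric. By Lemma \ref{lem:stein}, the totally symmetric part of $\E[P\otimes zz^T]$ is $\frac13\E z^{\otimes4}$. Hence both components of $W_2^0$ are fixed combinations of $Q_1^0$ and $Q_2^0$.

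By Lemma \ref{lem:moments}, $|Q_i(Z)|\le C\|Z\|^2$. We have $\E[|z|^2zz^T]=(d+2)\mu I$, $\E[|z|^2P]=d\mu I$ and $\E[Pzz^T]=\mu I$, so all contractions of $Q_1$ and $Q_2$ are multiples of $I$. Consequently $Q_i^0$ is $Q_i$ minus its average over $O(n)$, and $|Q_i^0(Z)|\le C\|Z\|^2$. This proves $\|T\|_{\op}\le C$.

Along a geodesic $e^{tA}\Pi e^{-tA}$ we have $\|\dot\Pi\|\le2\|A\|$, and the trace norm of $\ddot\Pi$ is at most $4\|A\|^2$. Thus $\|\nabla^2\phi_2\|_{\op}\le C(1+\|T(\Pi)\|_{\op})$. For a unit vector $u$, the function $\langle T(\Pi)u,u\rangle=\langle\Pi,T(uu^T)\rangle$ has mean zero and is $C$-Lipschitz on $SO(n)$. A union bound over a $1/4$-net of the sphere gives $\Pro(\|T(\Pi)\|_{\op}>t)\le2\cdot9^ne^{-cnt^2}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Let $\eta:=(n^{3/2}v)^{-1/2}$. By part (a) we have $\eta\ge cn^{-1/4}$, and we may assume that $\eta$ is smaller than a suitable constant. Put $\varsigma^2:=\E\phi_2^2$. By part (a), $\varsigma^2=v(1+O(\eta^2))$, and the $L^2$-distance between $(\phi-1)/\sqrt v$ and $\phi_2/\varsigma$ is at most $C\eta$. Lemmas \ref{lem:clt} and \ref{lem:hessian} give $d_{\rm K}(\phi_2/\varsigma)\le C\eta$. By Chebyshev's inequality,
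\[
d_{\rm K}\big((\phi-1)/\sqrt v\big)\le C\eta+\delta+C\eta^2/\delta^2
\]
for every $\delta>0$. We choose $\delta=\eta^{2/3}$.
\end{proof}

\section{Bodies with the symmetries of the cube}\label{sec:examples}

\subsection{Part A - The fluctuations of $1$-symmetric bodies}
The next lemma holds for all $k,d\ge2$, with absolute constants.

\begin{lemma}\label{lem:Xi}
If $K$ is $1$-symmetric, then
\begin{equation}\label{eq:phi2}
\phi_2=-\gamma_k(K)\bigg(\frac{kd\,(n+4)(n+6)}{8(k+2)(d+2)(n+1)(n+3)^2}\bigg)^{1/2}\xi_n .
\end{equation}
Moreover, $d_{\rm K}(\xi_n)\le C(\ell+\log n)/(\ell\sqrt n)$, where $\ell=\min\{k,d\}$.
\end{lemma}

\begin{proof}
The quadratic forms in $Z$ that are invariant under signed permutations are spanned by $\sum_iZ_{ii}^2$, $(\tr Z)^2$ and $\tr Z^2$. So $\phi_2$ is a multiple of $\psi_U$, where $U:=(\sum_ie_i^{\otimes4})^0$. We have
\[
\langle U,x^{\otimes4}\rangle=\|x\|_4^4-\frac{3|x|^4}{n+2},\qquad\|U\|^2=\frac{n(n-1)}{n+2},\qquad\psi_U=\sum_i\Pi_{ii}^2-\frac{d(d+2)}{n+2}=\Xi .
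\]
On totally symmetric tensors, $M$ is multiplication by $(n+1)(n+3)$. By \eqref{eq:M} and \eqref{eq:W2}, which hold for every body and all $k,d\geq2$,
\[
\E[\phi\,\Xi]=-\frac{\E\langle U,z^{\otimes4}\rangle}{3(n+1)(n+3)}=-\frac{kd\,\gamma_k(K)}{(n+1)(n+2)(n+3)} .
\]
By Schur's lemma, the ratio $\E\psi_U^2/\|U\|^2$ can be computed on the complex tensor $w^{\otimes4}$, $w=e_1+ie_2$, which has squared norm $16$. We have $|w^T\Pi w|=|b_1-b_2|$, where $b_1,b_2$ are the eigenvalues of the upper left $2\times2$ block of $\Pi$. Their joint density is proportional to $|b_1-b_2|\prod_ib_i^{(d-3)/2}(1-b_i)^{(k-3)/2}$. Selberg's integral gives
\[
\E(b_1-b_2)^4=\frac{128\,k(k+2)d(d+2)}{(n-1)n(n+1)(n+2)(n+4)(n+6)} .
\]
Hence
\[
\Var\Xi=\frac{8k(k+2)d(d+2)}{(n+1)(n+2)^2(n+4)(n+6)},
\]
and \eqref{eq:phi2} follows.

For the last claim we may assume that $d\le k$, since $\Xi$ is unchanged when $E$ is replaced by $E^\perp$. Up to a constant, $\Xi=\sum_i(\Pi_{ii}-\mu)^2$. Along $e^{tA}\Pi e^{-tA}$ we have $\dot\Pi_{ii}^2\le4\Pi_{ii}|Ae_i|^2$ and $\sum_i|\ddot\Pi_{ii}|\le4\|A\|^2$. Since $\mu\le\max_i\Pi_{ii}$, we get $\|\nabla^2\Xi\|_{\op}\le C\max_i\Pi_{ii}$. Each $\Pi_{ii}$ has a beta distribution with parameters $d/2$ and $k/2$, so $\|\max_i\Pi_{ii}\|_{L^4}\le C(d+\log n)/n$. As $\Var\Xi\ge cd^2/n^3$, Lemma \ref{lem:clt} gives the claim.
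\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sym}]
The square root in \eqref{eq:phi2} equals $(1+O(1/n))/\sqrt{8n}$. So \eqref{eq:low} gives $|\gamma_k(K)|\le C$. The remaining claims follow from Theorem \ref{thm:main}(a) and Lemma \ref{lem:Xi}.
\end{proof}

\subsection{Part B - The $\ell_p^n$-balls}
The computation of the area measures below is closely related to the study of the curvature measures of $\B_p^n$ in \cite{KMP}.

\begin{proof}[Proof of Theorem \ref{thm:lp}]
For a $1$-symmetric body,
\[
\gamma_k(K)=\frac{n+2}{3kd}\Big(n\E z_1^4-\frac{3d(d+2)}{n+2}\Big).
\]
By Theorem \ref{thm:sym} it is enough to show that $\E z_1^4\to\E\zeta^4$ and to determine the sign of $\gamma(p,\lambda)$. If $K$ is a polytope, the law of $z$ is the sum over the $k$-faces of the standard Gaussian measures of their normal cones, weighted by the volumes of the faces. In all cases $|z|^2/n\to1-\lambda$ in probability.

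\textbf{The case $p=\infty$.} Here $z$ is a standard Gaussian vector in a random $d$-dimensional coordinate subspace. Thus $\E z_1^4=3d/n$ and $\gamma_k(\B_\infty^n)=\gamma(\infty,\lambda)=1$.

\textbf{The case $1<p<\infty$.} The vector $z$ has a density proportional to $\sigma_k(\nabla^2\|x\|_q)e^{-|x|^2/2}$. For $p<2$ this holds because the support function is $C^2$. For $p>2$ the boundary is $C^2$, so the coordinate hyperplanes, where the support function is singular, carry no mass. Computing the principal minors of the Hessian, we find that $\sigma_k(\nabla^2\|x\|_q)$ is proportional to
\[
\|x\|_q^{-q(k/p+1)}\sum_{|A|=k}\sum_{l\notin A}|x_l|^q\prod_{i\in A}|x_i|^{q-2}.
\]
The first factor is a multiple of $\int_0^\infty t^{k/p}e^{-t\|x\|_q^q}\dif t$. Put $w_t(x):=e^{-x^2/2-t|x|^q}$ and $I_s:=\int|x|^sw_t(x)\dif x$. It follows that there is a random parameter $t_n$ such that, given $t_n=t$, the coordinates of $z$ are a random arrangement of independent variables. Of these, $k$ have density $|x|^{q-2}w_t/I_{q-2}$, one has density $|x|^qw_t/I_q$, and $d-1$ have density $w_t/I_0$. Their absolute moments decrease in $t$ and are finite at $t=0$. By Chebyshev's inequality applied to $|z|^2/n$, the left-hand side of
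\begin{equation}\label{eq:t}
\lambda\,\frac{I_q}{I_{q-2}}+(1-\lambda)\,\frac{I_2}{I_0}=1-\lambda ,
\end{equation}
evaluated at $t_n$, converges in probability to the right-hand side. As a function of $t$, the left-hand side decreases strictly from $\lambda(q-1)+1-\lambda$ to $0$. So \eqref{eq:t} has a unique solution $t$, and $t_n\to t$ in probability. The moments of $z_1$ therefore converge to those of the density $(1-\lambda)w_t/I_0+\lambda|x|^{q-2}w_t/I_{q-2}$.

Integration by parts gives $I_0=I_2+tqI_q$. Hence \eqref{eq:t} is equivalent to $tqI_{q-2}/I_0=\lambda/(1-\lambda)$, and the limiting density is proportional to $(1+tq|x|^{q-2})w_t$. For a density of this form, with any $t>0$, put $s(x):=(1+tq|x|^{q-2})^{-1}$. Since $xw_t/s=-w_t'$, we have $\E[\zeta f(\zeta)]=\E[s(\zeta)f'(\zeta)]$ for polynomials $f$. In particular $\E\zeta^2=I_0/(I_0+tqI_{q-2})$, so the condition $\E\zeta^2=1-\lambda$ is also equivalent to \eqref{eq:t}. Moreover,
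\[
\E\zeta^4-3(\E\zeta^2)^2=3\Cov\big(s(\zeta),\zeta^2\big).
\]
The function $s$ is strictly increasing in $|x|$ for $p>2$ and strictly decreasing for $p<2$. This gives the sign of $\gamma(p,\lambda)$.

\textbf{The case $p=1$.} Given $\|z\|_\infty=t$, there are $k+1$ coordinates of modulus $t$. The other $d-1$ are independent standard Gaussians conditioned on $[-t,t]$. Their second moment $m_2(t)$ is increasing in $t$, and $m_2(t)<t^2$. As above, $\|z\|_\infty$ converges in probability to the unique solution of $\lambda t^2+(1-\lambda)m_2(t)=1-\lambda$. Since $\|z\|_\infty^2\le|z|^2/(k+1)$, the moments of $z_1$ converge to those of $\zeta$. The conditioned Gaussian has fourth moment $3m_2-t^2(1-m_2)$, which gives $\E\zeta^4=3(1-\lambda)m_2(t)$. Finally $m_2(t)<1-\lambda$, because $1-\lambda$ is a proper convex combination of $m_2(t)$ and $t^2$. Thus $\gamma(1,\lambda)<0$.
\end{proof}

\subsection{Part C - The cube in all dimensions}

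\begin{proof}[Proof of Theorem \ref{thm:cube}]
We may assume that $k\le n/2$. By Lemma \ref{lem:Xi}, $\E\phi_2^2=(1+o(1))/(8n)$ and $\xi_n$ is asymptotically Gaussian. So it suffices to show that $\Var\phi=(1+o(1))/(8n)$.

Let $X$ be a $k\times n$ standard Gaussian matrix with row space $E$. Then
\[
2^{-k}\det(XX^T)^{1/2}\,|P_E\B_\infty^n|=\sum_{|A|=k}|\det X_A|,
\]
and the determinant on the left is independent of $E$. Put $r(x):=\Gamma(\frac x2+1)/\Gamma(\frac{x+1}2)$, so that $\E\chi_i^2/(\E\chi_i)^2=r(i)/r(i-1)$. We factorize all determinants into $\chi$-variables, starting with the common columns of $X_A$ and $X_{A'}$. This gives
\[
\E\phi^2=\frac{r(k)r(d)}{r(n)}\,\E\frac1{r(u)},
\]
where $u=|A\setminus A'|$ for independent uniform $k$-subsets $A,A'$. The hypergeometric variable $u$ has mean $a:=kd/n\to\infty$ and variance $s^2:=a^2/(n-1)$. It is distributed as a sum of independent Bernoulli variables \cite{VM}, so $\E(u-a)^4\le s^2+3s^4$.

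Stirling's series, which may be differentiated, gives $\log r(x)=\frac12\log\frac x2+\frac1{4x}+O(x^{-3})$. Since $1/a=1/k+1/d$ and $k-a=k^2/n$,
\[
\log\frac{r(k)r(d)}{r(n)r(a)}=-\frac1{4n}+O\Big(\frac1{nk^2}\Big).
\]
Next we expand $r(a)/r(u)$ to second order at $u=a$. The second derivative there is $(3+o(1))/(4a^2)$. The remainder is $O(|u-a|^3/a^3)$ for $u\ge a/2$ and $O(\sqrt a\,(u-a)^4/a^4)$ for $u<a/2$. By the fourth moment bound, its expectation is $o(1/n)$. Hence
\[
\E\frac{r(a)}{r(u)}=1+\frac3{8n}+o\Big(\frac1n\Big),\qquad\text{and so}\qquad\E\phi^2=1+\frac1{8n}+o\Big(\frac1n\Big).\qedhere
\]
\end{proof}

\end{document}
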